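\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Automorphisms of almost K\"ahler manifolds]{Automorphism groups of compact almost K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieberman and Fujiki proved that the automorphisms of a compact K\"ahler manifold which fix a K\"ahler class form a Lie group with finitely many components. We extend this theorem to all almost K\"ahler 4-manifolds. In fact, if the almost complex structure is not integrable, the group is compact and has dimension at most 3. This rigidity fails in higher dimensions, and it fails for Lipschitz structures. In every dimension we prove that the group is compact when $c_1\leq 0$, and that the full automorphism group is finite when $c_1<0$. The last statement is the almost K\"ahler version of a theorem of Kobayashi.
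\end{abstract}

\maketitle

\section{Introduction}

The diffeomorphisms preserving an almost complex structure $J$ on a compact manifold $M$ form a Lie group $\Aut(M,J)$ \cite{BKW}. For $a\in H^2(M;\mathbb R)$, the stabilizer $\Aut_a(M,J)$ of $a$ is a union of components of this group. Two classical theorems govern these groups in the K\"ahler case. If $a$ is a K\"ahler class, then $\Aut_a(M,J)$ has finitely many components (Lieberman \cite{Lie}, Fujiki \cite{Fu}). If $c_1<0$, then $\Aut(M,J)$ is finite (Kobayashi \cite{Ko1}). The usual proofs rest on cycle spaces and pluricanonical sections, tools which are lost when $J$ is not integrable. The statements, however, keep their meaning.

\begin{question}\label{Q}
Let $J$ be an almost complex structure on a compact manifold $M$ which admits a compatible symplectic form.

(i) If $a$ is the class of a symplectic form taming $J$, does $\Aut_a(M,J)$ have finitely many components?

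(ii) If $-c_1(M,J)$ is such a class, is $\Aut(M,J)$ finite?
\end{question}

We answer (i) affirmatively in dimension 4, and (ii) affirmatively in all dimensions. In dimensions $\geq 6$ we obtain (i) only when $c_1\leq 0$; the general case is not settled here.

\vspace{0.2cm}

Section 2 contains the reduction common to both results. Automorphisms fixing a taming class are harmonic maps of bounded energy. We show that a sequence of them can diverge only by collapsing, that is, by converging almost everywhere to a map of lower rank.

\vspace{0.2cm}

Section 3 treats dimension 4. Its main result, Theorem \ref{main4}, says more than (i): {\it if $\Aut_a(M,J)$ is not compact, then $J$ is integrable}. It may be compared with the theorem of Ferrand and Obata on non-compact conformal groups \cite{Fe}, \cite{Ob}. The proof uses a $(1,1)$-form built from the Nijenhuis tensor. From a collapsing sequence we extract a holomorphic sphere along which this form has no zeros, and a computation of degrees excludes such a sphere. We deduce the sharp bound $\dim\Aut(M,J)\leq 3$ for non-integrable $J$. No bound exists in the integrable case, as the Hirzebruch surfaces show. By the recent solution \cite{OAI} of Donaldson's tamed-to-compatible question, the results of this section apply to every $J$ tamed by a symplectic form.

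\vspace{0.2cm}

In section 4 we work in any dimension and prove Theorem \ref{mainc1}, which gives (i) for $c_1\leq0$ and also (ii). The point is a uniform bound for the Jacobians. When the Ricci form is pointwise negative, such a bound comes from Tosatti's Schwarz lemma \cite{To}. Without a $\partial\bar\partial$-lemma, a hypothesis on $c_1$ controls the Ricci form only up to an exact term. Lemma \ref{potential} shows that this term has a bounded effect.

\vspace{0.2cm}

The formulation of Question \ref{Q} is ours, and the earlier results that we know concern different hypotheses or different aspects of the group. Automorphisms of hyperbolic almost complex manifolds were studied by Kobayashi \cite{Ko2}. Kruglikov \cite{Kr} investigated the local symmetries of non-integrable structures, which can form an infinite dimensional pseudogroup. Mundet i Riera and S\'aez-Calvo \cite{MSC} proved the Jordan property for the automorphism groups of closed almost complex 4-manifolds. Harmonic map estimates were applied to another problem of almost K\"ahler geometry by Tosatti and Weinkove \cite{TW}.

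\vspace{0.2cm}

{\bf Convention:} Manifolds are closed, connected and of dimension $2n\geq4$. All structures are smooth, except in Example \ref{lip}. We call $J$ {\it almost K\"ahler} if it admits a compatible symplectic form. A {\it taming class} is the class of a closed 2-form $\Omega$ with $\Omega(v,Jv)>0$ for $v\neq0$. Automorphism groups carry the $C^\infty$ topology.

\section{Sequences of automorphisms}

\subsection{Automorphisms as harmonic maps}

Fix a compatible symplectic form $\omega$, with metric $g=\omega(\cdot,J\cdot)$ and volume form $dV=\omega^n/n!$. For a 2-form $\alpha$, define the function $\Lambda\alpha$ by
$$(\Lambda\alpha)\,dV=\alpha\wedge\frac{\omega^{n-1}}{(n-1)!}.$$
In a unitary frame, $\Lambda\alpha=\sum_i\alpha(e_i,Je_i)$.

Fix also a taming form $\Omega$, and let $a=[\Omega]$. There is a constant $c$ such that every $f\in\Aut(M,J)$ satisfies
\begin{equation}\label{pointwise}
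c^{-1}|df|^2\leq \Lambda f^*\Omega\leq c\,|df|^2 .
\end{equation}
If $f\in\Aut_a(M,J)$, then Stokes' theorem gives
\begin{equation}\label{energy}
\int_M\Lambda f^*\Omega\;dV=\int_M\Lambda\Omega\;dV .
\end{equation}
So the energy $\int_M|df|^2dV$ is bounded on $\Aut_a(M,J)$.

A holomorphic map between almost K\"ahler manifolds is harmonic \cite{Lic}. We use three standard facts about smooth harmonic maps $f$ into $(M,g)$ from $(M,g)$ or an open subset of it. Below, $B_s$ is the geodesic ball about a point $x$ and $r$ is the distance from $x$. The constants $r_0,\varepsilon_0,C$ depend only on $g$.

\vspace{0.1cm}

\noindent (H1) {\it Monotonicity} \cite{Pr}. For $0<s<t\leq r_0$,
$$e^{Cs}s^{2-2n}\int_{B_s}|df|^2+2\int_{B_t\setminus B_s}r^{2-2n}|df(\partial_r)|^2\leq e^{Ct}t^{2-2n}\int_{B_t}|df|^2 .$$

\noindent (H2) {\it Small energy regularity} \cite{Sc}. If $s\leq r_0$ and $\int_{B_s}|df|^2\leq\varepsilon_0s^{2n-2}$, then $|df|\leq C/s$ on $B_{s/2}$. A bound on $|df|$ gives interior bounds on all derivatives.

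\vspace{0.1cm}

\noindent (H3) {\it Unique continuation} \cite{Sa}. Two harmonic maps on a connected domain which agree on a non-empty open set are equal.

\vspace{0.2cm}

The next lemma is Schoen's compactness theorem \cite{Sc}. We recall its proof because we need the description of the exceptional set.

\begin{lemma}\label{limit}
Every sequence in $\Aut_a(M,J)$ has a subsequence $f_k$ with the following properties. The measures $|df_k|^2dV$ converge to a measure $\mu$. The set
$$\Sigma=\{x\in M \mid \mu(\overline{B_s}(x))\geq\varepsilon_0s^{2n-2}\mbox{ for all }s\leq r_0\}$$
is closed, has volume zero, and has connected complement. On $M\setminus\Sigma$ the maps $f_k$ converge in $C^\infty_{loc}$ to a holomorphic map $\phi$.
\end{lemma}

\begin{proof}
The energy bound gives a subsequence along which the measures converge. The function $x\mapsto\mu(\overline{B_s}(x))$ is upper semicontinuous, so $\Sigma$ is closed. By Vitali's covering lemma, $\Sigma$ has finite $(2n-2)$-dimensional Hausdorff measure. Hence it has volume zero and does not disconnect $M$. Near a point outside $\Sigma$, (H2) applies to $f_k$ for all large $k$. A diagonal argument produces $\phi$.
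\end{proof}

\subsection{Collapsing}

\begin{definition}
A sequence $f_k$ as in Lemma \ref{limit} is said to {\rm collapse} if $d\phi$ is nowhere invertible.
\end{definition}

\begin{prop}\label{reduction}
If $\Aut_a(M,J)$ contains no collapsing sequence, then it is compact.
\end{prop}

We first exclude concentration of energy for sequences which approach the identity.

\begin{lemma}\label{identity}
Suppose that $h_k\in\Aut_a(M,J)$ converge to the identity on a non-empty open set. Then they converge to the identity in $C^\infty(M)$.
\end{lemma}

\begin{proof}
It suffices to prove this for a subsequence of any given subsequence, so we may assume the conclusions of Lemma \ref{limit}. The limit map is the identity on an open subset of $M\setminus\Sigma$. By (H3) it is the identity on all of $M\setminus\Sigma$. Thus the positive functions $\Lambda h_k^*\Omega$ converge almost everywhere to $\Lambda\Omega$. By \eqref{energy} they have the same integral as their limit, so they converge in $L^1$. Now \eqref{pointwise} gives $\mu\leq c\,(\Lambda\Omega)\,dV$. Therefore $\mu(\overline{B_s})=O(s^{2n})$, and $\Sigma$ is empty.
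\end{proof}

{\it Proof of Proposition \ref{reduction}.} Start with any sequence, and pass to a subsequence $f_k$ as in Lemma \ref{limit}. By hypothesis $d\phi$ is invertible at some point $p$. Choose a closed ball $B\subset M\setminus\Sigma$ about $p$ on which $\phi$ is an embedding, and a smaller concentric ball $B'$. For large $k$ and $l$ we have $f_l(B')\subset f_k(B)$, and
$$f_k^{-1}\circ f_l\rightarrow \mathrm{id}\quad\mbox{uniformly on }B'\mbox{ as }k,l\rightarrow\infty .$$
Apply Lemma \ref{identity} along arbitrary sequences of pairs $(k,l)$. We find $k_0$ such that the maps $f_k^{-1}\circ f_l$ with $k,l\geq k_0$ have uniformly bounded derivatives. Since
$$f_l=f_{k_0}\circ(f_{k_0}^{-1}\circ f_l),\qquad f_l^{-1}=(f_l^{-1}\circ f_{k_0})\circ f_{k_0}^{-1},$$
both $|df_l|$ and $|df_l^{-1}|$ are uniformly bounded. By (H2), along a subsequence $f_l$ and $f_l^{-1}$ converge smoothly. The limit of $f_l$ is then an element of $\Aut_a(M,J)$. $\Box$

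\section{Automorphisms of non-integrable 4-manifolds}

\subsection{The compactness theorem}

Throughout this section $\dim M=4$.

\begin{theorem}\label{main4}
Let $J$ be a non-integrable almost K\"ahler structure on a 4-manifold $M$. Then $\Aut_a(M,J)$ is compact for every taming class $a$.
\end{theorem}

The proof needs an invariant 2-form, which we now describe. Regard $T=TM$ as a complex vector bundle of rank 2. The Nijenhuis tensor
$$N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]$$
is skew-symmetric and conjugate linear in each argument. So it is a conjugate linear map $N:\Lambda^2_{\mathbb C}T\rightarrow T$. On the open set $U=\{N\neq0\}$ its image is a complex line field $\mathcal D$. By the Newlander--Nirenberg theorem, $U$ is non-empty exactly when $J$ is not integrable.

Given a local frame $e$ of $\Lambda^2_{\mathbb C}T$, define a complex linear 1-form $\theta$ by
$$N(e)\wedge X=\theta(X)\,e .$$
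Replacing $e$ by $\lambda e$ multiplies $\theta$ by $\bar\lambda/\lambda$. Therefore
\begin{equation}\label{nu}
\nu=\frac i2\,\theta\wedge\bar\theta
\end{equation}
is a smooth $(1,1)$-form on all of $M$. It depends only on $J$, so every automorphism preserves it. We have $\nu(X,JX)=|\theta(X)|^2$. The form $\nu$ vanishes outside $U$, and on $U$ its kernel is $\mathcal D$. Define a function $\kappa$ by
\begin{equation}\label{kappa}
\omega\wedge\nu=\kappa\,dV .
\end{equation}
Then $\kappa$ is smooth and non-negative, and $\{\kappa>0\}=U$.

The line field $\mathcal D$ is well known (see \cite{Kr}). The degree computation in the next lemma is of the kind used by Armstrong \cite{Ar} for nowhere integrable structures.

\begin{lemma}\label{nosphere}
Assume that $d\nu=0$. Then there is no non-constant holomorphic map $h:S^2\rightarrow M$ such that $h^*\nu=0$ and
\begin{equation}\label{weighted}
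\sup_{\delta>0}\int_{S^2}\frac{h^*\omega}{\kappa\circ h+\delta}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $h$ is such a map. We first show that its image lies in $U$. Otherwise $\kappa(h(0))=0$ for some local coordinate $z$ on $S^2$. By the Carleman similarity principle \cite{MS}, $h$ has a finite order $m\geq1$ at $0$. Thus, near $0$,
$$\operatorname{dist}(h(z),h(0))\leq C|z|^m,\qquad |dh(z)|\geq C^{-1}|z|^{m-1}.$$
A smooth non-negative function vanishes to second order at its zeros, so $\kappa\circ h\leq C|z|^{2m}$. Since $|z|^{-2}$ is not locally integrable in the plane, this contradicts \eqref{weighted}.

On $U$ the form $\nu$ is closed and has constant rank. Hence $\mathcal D$ is tangent to a foliation of $U$ by holomorphic curves. As $h^*\nu=0$, the map $h$ takes values in one leaf $F$. A Riemann surface which receives a non-constant holomorphic map from $S^2$ is a sphere, so $F$ is a sphere.

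The bundle $\mathcal D|_F=TF$ has degree 2. The normal bundle of a leaf is flat, so it has degree 0 on $F$. Thus $\Lambda^2_{\mathbb C}T|_F$ has degree 2. But $N$ is a conjugate linear isomorphism from $\Lambda^2_{\mathbb C}T|_F$ onto $\mathcal D|_F$, so these two bundles have opposite degrees. This is a contradiction.
\end{proof}

{\it Proof of Theorem \ref{main4}.} By Proposition \ref{reduction}, it is enough to exclude a collapsing sequence $f_k$. Suppose that one exists, with limit $\phi$ on $M\setminus\Sigma$. We will show that $d\nu=0$ and construct a sphere forbidden by Lemma \ref{nosphere}.

\vspace{0.1cm}

{\it Step 1: $\nu$ is closed.} From $f_k^*\nu=\nu$ we obtain
$$\phi^*\nu=\nu,\qquad \phi^*d\nu=d\nu\qquad\mbox{on }M\setminus\Sigma .$$
The differential $d\phi$ is complex linear and not invertible, so its real rank is at most 2. It therefore pulls back every 3-form to zero. Hence $d\nu=0$ on $M\setminus\Sigma$, and on $M$ by continuity. In particular $\mathcal D$ defines a foliation of $U$, which every $f_k$ preserves. The first identity also shows that $\phi$ maps $U\setminus\Sigma$ into $U$, and that $\ker d\phi=\mathcal D$ on $U\setminus\Sigma$.

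\vspace{0.1cm}

{\it Step 2: large discs with bounded weighted area.} Pick $x\in U\setminus\Sigma$. Choose a flow box $W\subset U$ about $\phi(x)$, with plaques $P_s$, $s\in S$. Choose a flow box $V$ about $x$, with plaques $L_t$, $t\in S'$, such that $\overline V\subset U\setminus\Sigma$ and $\phi(\overline V)\subset W$. Since $\nu$ is closed, it is the pull-back of an area form $ds$ on $S$ in the first box, and of an area form $dt$ on $S'$ in the second.

For large $k$, the map $f_k$ sends each $L_t$ into a plaque $P_{s_k(t)}$. The maps $s_k:S'\rightarrow S$ satisfy $s_k^*ds=dt$, and they converge smoothly to a local diffeomorphism. After shrinking $V$, we may assume that they are injective for large $k$. Put
$$E_k(s)=\int_{f_k^{-1}(P_s)}\kappa^{-1}\omega .$$
This is defined because $f_k^{-1}(W)\subset U$. By Fubini's theorem, the invariance of $\nu$, and \eqref{kappa},
$$\int_{S'}E_k(s_k(t))\,dt\leq\int_SE_k(s)\,ds=\int_{f_k^{-1}(W)}\kappa^{-1}\omega\wedge\nu\leq \operatorname{Vol}(M).$$
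By Fatou's lemma there are a point $t\in S'$, a constant $C$ and a subsequence along which
\begin{equation}\label{Ebound}
E_k(s_k(t))\leq C .
\end{equation}

\vspace{0.1cm}

{\it Step 3: the sphere.} Let $D\subset\mathbb C$ be the unit disc, and let $\ell:D\rightarrow L_t$ be a holomorphic embedding. The plaques $P_{s_k(t)}$ converge smoothly. So we can choose holomorphic embeddings $\iota_k:D\rightarrow P_{s_k(t)}$, with $\iota_k(0)=f_k(\ell(0))$, which converge smoothly to an embedding.

By Step 1, $\phi$ is constant on $L_t$. Hence for large $k$ the map
$$\psi_k=\iota_k^{-1}\circ f_k\circ\ell:D\rightarrow D$$
is defined, and $\psi_k\rightarrow0$ uniformly. Each $\psi_k$ is holomorphic and injective, with $\psi_k(0)=0$. So the numbers $\lambda_k=\psi_k'(0)$ are non-zero and tend to zero. By Koebe's theorem, a subsequence of $\psi_k/\lambda_k$ converges locally uniformly to a univalent function $\psi$.

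Now define
$$h_k(z)=f_k^{-1}(\iota_k(\lambda_kz)),\qquad |z|<|\lambda_k|^{-1}.$$
These are holomorphic maps, and they satisfy
$$h_k^*\nu=0,\qquad h_k\circ(\psi_k/\lambda_k)=\ell,\qquad \int\frac{h_k^*\omega}{\kappa\circ h_k}\leq C,$$
the last by \eqref{Ebound}. Since $\kappa$ is bounded above, their areas are bounded. By convergence modulo bubbling and removal of singularities \cite[Chapter 4]{MS}, a subsequence converges smoothly, on compact subsets of $\mathbb C$ minus a finite set, to a map which extends to a holomorphic sphere $h:S^2\rightarrow M$.

The sphere $h$ is non-constant, because $h\circ\psi=\ell$. It satisfies $h^*\nu=0$, and Fatou's lemma gives \eqref{weighted}. This contradicts Lemma \ref{nosphere}. $\Box$

\subsection{Consequences}

We will use the decomposition
\begin{equation}\label{decomp}
H^2(M;\mathbb R)=H_J^+\oplus H_J^-
\end{equation}
into the classes of closed $J$-invariant and closed $J$-anti-invariant forms, which holds on every closed almost complex 4-manifold \cite{DLZ}. The summands are orthogonal for the intersection form, and this form is positive definite on $H_J^-$. Both summands are preserved by $\Aut(M,J)$. We write $h_J^-=\dim H_J^-$.

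\begin{cor}\label{LF}
Let $J$ be an almost K\"ahler structure on a 4-manifold $M$. Then $\Aut_a(M,J)$ has finitely many components for every taming class $a$.
\end{cor}

\begin{proof}
If $J$ is not integrable, the group is a compact Lie group. If $J$ is integrable, the $H_J^+$-component $a^+$ of $a$ is a K\"ahler class \cite{LZ}. Then $\Aut_a(M,J)$ is a union of components of $\Aut_{a^+}(M,J)$, and the theorem of Lieberman and Fujiki applies.
\end{proof}

\begin{remark}
By \cite[Theorem 1.1]{OAI}, every smooth almost complex structure on a closed 4-manifold which is tamed by a symplectic form is almost K\"ahler. So ``almost K\"ahler'' can be replaced by ``tamed'' throughout this section. None of our proofs depends on that theorem.
\end{remark}

\begin{cor}\label{dim3}
If $J$ is a non-integrable almost K\"ahler structure on a 4-manifold $M$, then the identity component $G$ of $\Aut(M,J)$ is compact and $\dim G\leq3$.
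\end{cor}

\begin{proof}
Compactness follows from Theorem \ref{main4}. By averaging, we may assume that $G$ preserves $\omega$ and $g$. Principal orbits are dense, so one of them passes through a point $p\in U$. The isotropy algebra $\mathfrak h$ of $p$ acts faithfully on $T_pM$, and it preserves $\mathcal D_p$ and $\mathcal D_p^\perp$. Suppose that an element of $\mathfrak h$ acts on these lines by $i\alpha$ and $i\beta$. The invariance of $N$ gives $\alpha=-(\alpha+\beta)$. Hence $\dim\mathfrak h\leq1$, and a non-zero element of $\mathfrak h$ annihilates no non-zero vector of $T_pM$.

If the action is not transitive, then $\mathfrak h$ annihilates the normal space of the principal orbit, which is non-zero. So $\mathfrak h=0$ and $\dim G\leq3$.

Suppose that the action is transitive. The Lie algebra $\mathfrak g$ of $G$ then has dimension 4 or 5. So it is abelian or of the form $\mathfrak{su}(2)\oplus\mathbb R^k$ with $k\geq1$. By transitivity, a non-zero central element gives a nowhere vanishing vector field, and its value at $p$ is annihilated by $\mathfrak h$. Thus $\mathfrak h=0$ and $G$ is a finite cover of $M$. The lift of $\omega$ is a symplectic form on $G$, so $H^2(\mathfrak g)=H^2(G;\mathbb R)\neq0$. This excludes $\mathfrak{su}(2)\oplus\mathbb R$. Therefore $G$ is a torus and $J$ lifts to a translation invariant structure. Such a structure is integrable, a contradiction.
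\end{proof}

Under a cohomological assumption we can control the whole group. The assumption on $h_J^-$ below is automatic when $b^+=1$, because $[\omega]\in H_J^+$ has positive square.

\begin{cor}\label{whole}
Let $J$ be a non-integrable almost K\"ahler structure on a 4-manifold $M$, with $h_J^-=b^+-1$ and $c_1^2>0$. Then $\Aut(M,J)$ is compact. It is finite unless $M$ is rational or ruled.
\end{cor}

\begin{proof}
We claim that $c_1\in H_J^+$. This is clear if $b^+=1$. Suppose that $b^+>1$, and let $\alpha$ be a closed anti-invariant form. The symplectic forms $\omega+t\alpha$ tame $J$ for all real $t$. By Taubes' inequality \cite{Ta}, $c_1\cdot[\omega+t\alpha]\leq0$ for all $t$. Hence $c_1\cdot[\alpha]=0$, and the claim follows from \eqref{decomp}.

The intersection form has signature $(1,b^-)$ on $H_J^+$, and $\Aut(M,J)$ fixes the vector $c_1$ of positive square. So the action on $H^2(M;\mathbb R)$ preserves a splitting into definite subspaces. It also preserves a lattice, and therefore has finite image. The sum $a$ of the classes in the orbit of $[\omega]$ is an invariant taming class. Thus $\Aut(M,J)=\Aut_a(M,J)$ is compact.

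If this group is infinite, it contains a circle, which preserves an averaged symplectic form. A circle action without fixed points would force $c_1^2=0$, so there is a fixed point. The action is then Hamiltonian \cite{Mc}, and $M$ is rational or ruled \cite{Ka}.
\end{proof}

\subsection{Examples}

The following examples show that the bound in Corollary \ref{dim3} is attained. They also show that Theorem \ref{main4} needs the fixed class, the smoothness of $J$ and the restriction on the dimension.

\begin{example}\label{torus}
Let $j(x_1)$ be a non-constant periodic family of positively oriented linear complex structures on $\mathbb R^2$. On $T^4=T^2_x\times T^2_y$ put $J=j(x_1)\oplus j(x_1)$. This structure is compatible with $dx_1\wedge dx_2+dy_1\wedge dy_2$. For a constant vector field $Y$ on the second factor,
$$N(\partial_{x_2},Y)=dx_1(j\partial_{x_2})\,j'(x_1)Y ,$$
so $J$ is not integrable. It is invariant under translations in $x_2,y_1,y_2$, hence $\dim\Aut(T^4,J)=3$. It is also invariant under $(x,y)\mapsto(x,y+x)$, which has infinite order on $H^2$. So the full automorphism group is not compact.
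\end{example}

\begin{example}\label{lip}
Let $E$ be an elliptic curve with flat coordinate $w$, and let $z$ be the affine coordinate on $\mathbb{CP}^1$. On $E\times\mathbb{CP}^1$, declare
$$\partial_{\bar z},\qquad \partial_{\bar w}+\varepsilon\bar z\,\partial_z$$
to be of type $(0,1)$. In the coordinate $\zeta=1/z$ we have $\bar z\,\partial_z=-\zeta^2\bar\zeta^{-1}\partial_\zeta$. So this defines a Lipschitz almost complex structure, smooth away from $\zeta=0$. For small $\varepsilon\neq0$ it is tamed by a product symplectic form. It is not integrable, since the bracket of the two fields is $\varepsilon\,\partial_z$. It is invariant under the non-compact connected group $z\mapsto\lambda z$, $\lambda>0$.
\end{example}

\begin{example}
The product of Example \ref{torus} with $\mathbb{CP}^k$, $k\geq1$, is a non-integrable almost K\"ahler manifold on which $PGL(k+1,\mathbb C)$ acts by automorphisms. Thus Theorem \ref{main4} fails in every dimension $\geq6$.
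\end{example}

\section{Almost K\"ahler manifolds with $c_1\leq0$}

We return to arbitrary dimension $2n\geq4$. We write $c_1\leq0$ if $-c_1(M,J)$ is represented by a closed 2-form $\beta$ with $\beta(v,Jv)\geq0$ for all $v$. We write $c_1<0$ if $-c_1(M,J)$ is a taming class. For example, $c_1\leq0$ when $c_1=\lambda[\omega]$ with $\lambda\leq0$, and $c_1<0$ when $\lambda<0$.

\begin{theorem}\label{mainc1}
Let $J$ be an almost K\"ahler structure on $M$.

(i) If $c_1\leq0$, then $\Aut_a(M,J)$ is compact for every taming class $a$.

(ii) If $c_1<0$, then $\Aut(M,J)$ is finite.
\end{theorem}

\subsection{The Ricci form of a volume form}

For a function $u$ put $d^cu=-du\circ J$, so that $\partial u=\frac12(du+i\,d^cu)$. Since $\omega$ is closed, $\Lambda dd^cu=\Delta u$, where $\Delta=\operatorname{div}\operatorname{grad}$.

The canonical bundle $K=\Lambda^{n,0}_J$ has a natural operator $\bar\partial$, given by the $(n,1)$-component of $d$. A volume form $\sigma$ defines a Hermitian metric on $K$, by $|s|^2\sigma=i^{n^2}s\wedge\bar s$. There is a unique unitary connection $\nabla$ on $K$ with $(0,1)$-part $\bar\partial$. If $\bar\partial s=\alpha\wedge s$ for a local frame $s$, its connection form is $\alpha-\bar\alpha+\partial\log|s|^2$. Let $F$ be its curvature, and put $\rho_\sigma=-iF$. This is a closed real 2-form in the class $2\pi c_1$. The formula for the connection form and the naturality of the construction give
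\begin{equation}\label{ricci}
\rho_{e^u\sigma}=\rho_\sigma-\tfrac12\,dd^cu,\qquad \rho_{f^*\sigma}=f^*\rho_\sigma\quad\mbox{for }f\in\Aut(M,J).
\end{equation}

\subsection{Potentials of exact forms}

The following estimate takes the place of the $\partial\bar\partial$-lemma.

\begin{lemma}\label{potential}
Let $a$ be a taming class and let $\gamma$ be a 1-form on $M$. For $f\in\Aut_a(M,J)$, let $v$ be the solution of
$$\Delta v=\Lambda f^*d\gamma,\qquad\int_Mv\,dV=0 .$$
Then $|v|\leq C$, with $C$ independent of $f$.
\end{lemma}

\begin{proof}
The equation is solvable because its right side has integral zero. All constants below are independent of $f$ and of the point $x$.

Integration by parts gives $\|dv\|_{L^2}\leq C\|f^*\gamma\|_{L^2}\leq C\|df\|_{L^2}$. By the energy bound and the Poincar\'e inequality,
\begin{equation}\label{L2}
\|v\|_{L^2}\leq C .
\end{equation}

Fix $x\in M$, and let $r$ be the distance from $x$. We may take $r_0$ smaller than the injectivity radius. By (H1) and the energy bound,
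\begin{equation}\label{morrey}
\int_{B_s}|df|^2\leq Cs^{2n-2}\quad(s\leq r_0),\qquad\int_{B_{r_0}}r^{2-2n}|df(\partial_r)|^2\leq C .
\end{equation}
Summing the first inequality over dyadic annuli, with the Cauchy--Schwarz inequality for the first term below, we also get
\begin{equation}\label{lower}
\int_{B_{r_0}}r^{2-2n}|df|+\int_{B_{r_0}}r^{4-2n}|df|^2\leq C .
\end{equation}

Let $\Gamma(r)=\chi(r)r^{2-2n}$, where $\chi$ is a fixed cut-off function, equal to 1 near $0$ and supported in $[0,r_0)$. As $\Delta r=(2n-1)/r+O(r)$, we have
$$\Delta\Gamma=-c_n\delta_x+R,\qquad c_n>0,\quad |R|\leq Cr^{2-2n}.$$
For a 1-form $\eta$ one has $\Lambda(dr\wedge\eta)=\eta(J\partial_r)$. So integration by parts yields
\begin{equation}\label{green}
c_nv(x)=\int_MRv\,dV+I,\qquad I=\int_M\Gamma'(r)\,\gamma\big(df(J\partial_r)\big)\,dV .
\end{equation}

We claim that $|I|\leq C$. Use normal coordinates $z\in T_xM\cong\mathbb C^n$, with Lebesgue measure $dz$. Let $X$ be the generator of the rotations $z\mapsto e^{i\tau}z$. Then
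$$|X-rJ\partial_r|\leq Cr^2,\qquad dV=(1+O(r))\,dz .$$
By \eqref{lower}, $I$ differs by a bounded amount from
$$I_0=\int\frac{\Gamma'(r)}{r}\,\gamma\big(df(X)\big)\,dz=\frac1{2\pi}\int\frac{\Gamma'(r)}{r}\Big(\oint_{\ell_z}\gamma\Big)dz ,$$
where $\ell_z$ is the loop $\tau\mapsto f(e^{i\tau}z)$. The second equality comes from the rotation invariance of $r$ and $dz$.

Every loop $\ell$ in $M$ satisfies
$$\Big|\oint_\ell\gamma\Big|\leq C\operatorname{length}(\ell)^2 .$$
For long loops this is clear. A short loop lies in a chart, and there we may subtract from $\gamma$ the constant form which agrees with it at one point of the loop. Applying this inequality to $\ell_z$, and then the Cauchy--Schwarz inequality along $\ell_z$, we obtain
\begin{align*}
|I_0|&\leq C\int_{B_{r_0}}r^{-2n}|df(X)|^2\\
&\leq C\int_{B_{r_0}}r^{2-2n}|df(J\partial_r)|^2+C\int_{B_{r_0}}r^{4-2n}|df|^2 .
\end{align*}
Since $f$ is holomorphic, $|df(J\partial_r)|=|df(\partial_r)|$. The claim now follows from \eqref{morrey} and \eqref{lower}.

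Finally, split the first integral in \eqref{green} at $r=\delta$. This gives
$$\|v\|_{L^\infty}\leq C+C\delta^2\|v\|_{L^\infty}+C_\delta\|v\|_{L^2}.$$
Choose $\delta$ small and use \eqref{L2}.
\end{proof}

\subsection{Compactness and finiteness}

\noindent With Lemma \ref{potential} at hand, we can bound the Jacobians.

\vspace{0.2cm}

{\it Proof of Theorem \ref{mainc1}.} (i) Let $\rho=\rho_{dV}$. By hypothesis we can write $-\rho=\beta+d\gamma$, where $\beta$ is closed and non-negative on complex lines. For $f\in\Aut_a(M,J)$, define $u$ by $f^*dV=e^udV$. By \eqref{ricci},
$$\tfrac12\,dd^cu=\rho-f^*\rho=\rho+f^*\beta+f^*d\gamma .$$
Since $f$ is holomorphic, $\Lambda f^*\beta\geq0$. So the function $v$ of Lemma \ref{potential} satisfies
$$\Delta(u-2v)\geq2\Lambda\rho\geq-C .$$
By Green's formula, $u-2v$ exceeds its mean value by at most a uniform constant. The function $e^u$ has mean value 1, so Jensen's inequality shows that the mean value of $u$ is at most 0. As $v$ is uniformly bounded, we conclude that
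$$f^*dV\leq C\,dV\qquad\mbox{for all }f\in\Aut_a(M,J).$$

Let $f_k$ and $\phi$ be as in Lemma \ref{limit}. Dominated convergence gives
$$\int_{M\setminus\Sigma}\phi^*dV=\lim_{k\to\infty}\int_Mf_k^*dV=\operatorname{Vol}(M)>0 .$$
So no sequence collapses, and Proposition \ref{reduction} applies.

\vspace{0.1cm}

(ii) Every automorphism fixes the taming class $a=-2\pi c_1$. So $\Aut(M,J)$ is a compact Lie group by (i), and it remains to show that it contains no circle. This is known (see Ono \cite{On}); we include the short argument.

Let $\xi$ generate a circle action preserving $J$. By averaging, choose an invariant volume form $\sigma$, an invariant taming form $\Omega$ in the class $a$, and an invariant 1-form $\gamma$ with $\Omega=-\rho_\sigma+d\gamma$. On sections of $K$ we have $\mathcal L_\xi=\nabla_\xi+ih$ for a real function $h$. The invariance of $\nabla$ gives $\iota_\xi\rho_\sigma=dh$. Hence
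$$\iota_\xi\Omega=-dH,\qquad H=h+\gamma(\xi).$$

A critical point of $H$ is a zero of $\xi$. At such a point, $H$ equals the sum of the weights $w_j$ of the action on the tangent space. If $e_j$ is a vector of weight $w_j$, then
$$\operatorname{Hess}H(e_j,e_j)=w_j\,\Omega(e_j,Je_j).$$
So all weights are $\leq0$ at a maximum of $H$, and $\geq0$ at a minimum. Thus $\max H\leq0\leq\min H$. It follows that $H$ is constant and $\xi=0$. $\Box$

\vspace{0.2cm}

The two theorems together characterize the projective plane.

\begin{cor}
Let $J$ be an almost K\"ahler structure on a 4-manifold $M$ with $b_2=1$. If $\Aut(M,J)$ is not compact, then $(M,J)$ is biholomorphic to $\mathbb{CP}^2$.
\end{cor}

\begin{proof}
For an automorphism $f$, the form $f^*\omega$ is compatible with $J$ and has the same total volume as $\omega$. As $b_2=1$, this forces $f^*[\omega]=[\omega]$. By Theorem \ref{main4}, $J$ is integrable. By Theorem \ref{mainc1}, $c_1$ is a positive multiple of $[\omega]$. The only del Pezzo surface with $b_2=1$ is $\mathbb{CP}^2$.
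\end{proof}

\begin{remark}
Besides Question \ref{Q}(i) in dimensions $\geq6$, one case in dimension 4 is left open. Let $J$ be a non-integrable almost K\"ahler structure on a minimal symplectic 4-manifold of general type. By the proof of Corollary \ref{whole}, $\Aut(M,J)$ is finite if and only if its image in $GL(H^2(M;\mathbb R))$ is finite. We have proved finiteness when $h_J^-=b^+-1$, and when $c_1<0$. We do not know whether it always holds.
\end{remark}

\end{document}
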